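\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Orthogonality Catastrophe at the Edge of a Microscopic Laughlin Droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the orthogonality catastrophe for interacting two dimensional
electrons in the $\nu=1/3$ Laughlin state, without assuming an effective edge
theory. The electrons have a hard-core repulsion and fill a droplet of
circumference $L$ in a parabolic well. A potential of fixed range is placed at
a typical position near the edge, where it displaces a charge $Q$. At any
strength of the potential the ground state overlap obeys
$|\la i|f\ra|\le CL^{-Q^2/2\nu}$. Below an $L$-independent strength a lower
bound with the same exponent holds. The x-ray absorption within an energy $E$
of the threshold is at most $C(E+v/L)^{(1-Q)^2/\nu}$, where $v$ is the edge
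velocity. The charge $Q$ is given exactly by the force on the impurity. The
proof uses the recently established bulk gap, and applies to any other
fermionic Laughlin fraction for which the same gap property holds.
\end{abstract}
\maketitle

A Laughlin droplet \cite{Laughlin} cannot be compressed at low cost in energy,
so it responds to a local potential by changing its shape. In Wen's theory
\cite{Wen} the shape waves are free chiral bosons. Balatsky and Matveenko
\cite{BM} coupled these bosons to a point potential $V_0$. For the overlap of
the ground states and for the x-ray absorption at a distance $\omega$ from the
threshold they found
\begin{equation}
|\la i|f\ra|\sim L^{-\frac1{2\nu}(\delta/\pi)^2},\qquad
{\cal W}(\omega)\sim\omega^{\frac1\nu(1-\delta/\pi)^2-1},\qquad
\delta=-\frac{\nu V_0}{2v}.
\label{BM}
\end{equation}
The calculation takes the Kac-Moody algebra to be exact and the coupling to be
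linear in the bosons. For electrons both statements fail at the scale of the
magnetic length, which is the scale on which an impurity acts.

Here the exponents in Eq.~(\ref{BM}) are obtained from the electron
Hamiltonian. The quantity $\delta/\pi$ is replaced by a displaced charge $Q$,
which depends nonlinearly on the potential. We prove upper bounds with these
exponents at arbitrary strength, and a matching lower bound on the overlap at
weak but fixed strength. All constants are independent of the number of
electrons.

That the displaced charge should fix such exponents goes back to Hopfield
\cite{Hopfield}. For interacting impurities in a metal this is supported by
perturbation theory and by numerical work \cite{YY}. Rigorous power-law upper
bounds on Anderson's overlap \cite{Anderson} are known for free fermions
\cite{GKM}, and there is a recent proof of the catastrophe for the integrable
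one dimensional polaron \cite{Orso}. The Laughlin droplet differs from these
systems in two ways. It is neither free nor known to be integrable. Also, its
edge bosons have to be derived. The derivations in Refs.~\cite{Wen,DRR} assume
screening in the Laughlin plasma and expand at long wavelengths, whereas the
overlap collects equal contributions from all scales between the magnetic
length and $L$. We know of no earlier proof of Eq.~(\ref{BM}), or of either
inequality in it, for a microscopic fractional Hall liquid with an impurity.

{\em Local perturbation of the droplet}. Let $\nu=1/m$ with $m$ odd. The unit
of length is $\sqrt2$ magnetic lengths, so that states of the lowest Landau
level are entire functions with the weight $e^{-|z|^2}d^2z/\pi$. Let
$\psi_j(z)$ annihilate the normalized orbital of angular momentum $j$ centered
at $z$. We put $\psi=\psi_0$ and $\hat\rho(z)=\psi^\dagger(z)\psi(z)$. Thus
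$0\le\hat\rho\le1$ is the local filling factor.

The interaction $W$ is the sum, over all pairs, of the projectors on relative
angular momenta less than $m$ \cite{Haldane}. Resolving the center of mass of
a pair into coherent states gives
\begin{equation}
W=\int h(x)\,d^2x,\qquad
h(x)=\frac2\pi\,(\psi_0^\dagger\psi_0\psi_1^\dagger\psi_1)(x)
\quad\text{for } m=3 .
\end{equation}
For larger $m$, $h(x)\ge0$ is again quartic in finitely many fields at $x$.
Let $P$ project on the kernel of $W$ in Fock space, so that $h(x)P=0$. This
space of zero modes is spanned by the Laughlin state
$|i\ra\propto\prod_{j<l}(z_j-z_l)^m$ times symmetric polynomials. We write $D$
for the degree of the polynomial, which is the excess angular momentum. The one
deep result that we borrow is the gap,
\begin{equation}
{\rm spec}\,W\subset\{0\}\cup[\gamma,\infty),
\label{gap}
\end{equation}
with $\gamma>0$ independent of particle number and angular momentum. For $m=3$
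in the plane it is proved in the preprint \cite{gap}, with $\gamma>1/25$. For
$m=1$ it is trivial. For $m\ge5$ we take it as a hypothesis.

Define $\rho(z)=P\hat\rho(z)P$ and $\rho[F]=\int F\rho\,d^2z/\pi$. A droplet of
$N$ electrons has radius $r=\sqrt{mN}$ and circumference $L=2\pi r$. We take
the hard-core limit, in which the coefficient of $W$ is infinite and the
electrons stay in the zero modes. A parabolic well and an impurity then give,
up to a constant,
\begin{equation}
H=H_0+V,\qquad H_0=\frac vr D,\qquad V=\rho[U_a],\qquad U_a(z)=gU(z-a).
\label{H}
\end{equation}
Here $U$ is any real smooth function of compact support, $|g|\le1$, and
$a=r+s$ lies on the real axis at a distance $s$ from the edge. The size of $U$
is not restricted. Let $e(s)$ be the lowest eigenvalue of $H$, let $|f\ra$ be a
normalized ground state, and put
\begin{equation}
Q=\frac{e'(s)}{2v}.
\label{Q}
\end{equation}
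To see the meaning of $Q$, note that $\sum_j\partial_{z_j}$ commutes with $W$,
and that
\begin{equation}
\Big[\sum_j\partial_{z_j},\rho[F]\Big]=\rho[\partial_zF],\qquad
[D,\rho[F]]=\rho[(z\partial_z-\bar z\partial_{\bar z})F].
\label{sym}
\end{equation}
The identity $\la f|[\sum_j\partial_{z_j},H]|f\ra=0$ then gives
${\rm Re}\la f|\sum_jz_j|f\ra=Qr$. This is the dipole moment produced by
collecting a charge $Q$ from the whole edge at the impurity. From now on $v=1$.

In the x-ray problem the potential appears together with an extra electron. We
treat both problems at once. For $\sigma=0,1$ let $|i_\sigma\ra$ be the
normalized Laughlin state of $N-\sigma$ electrons, and let $O_0=1$,
$O_1=\psi(a)$. The operator $\psi(a)$ maps zero modes to zero modes. We use
$H_0=D/r$ with the same $r$ for both particle numbers. Let $\hat H=H-e$, and
let $\Pi_E$ project on the $N$-electron zero modes with $\hat H\le E$. Put
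\begin{equation}
A_\sigma(E)=\big\|\Pi_EO_\sigma^\dagger|i_\sigma\ra\big\|^2,\qquad
G_\sigma(\tau)=\big\|e^{-\tau H_0}O_\sigma|f\ra\big\|^2,\qquad
\alpha_\sigma=\frac{(\sigma-Q)^2}\nu .
\end{equation}
Thus $A_1(E)=\int_0^E{\cal W}\,d\omega$ is the integrated absorption, and $A_0$
is the cumulative distribution of the excitation energy after $V$ is suddenly
switched on. The functions $G_\sigma$ describe the reverse processes in
imaginary time. Our result is the following.

{\bf Theorem.} {\em Let $m=3$, or let $m$ be any odd integer for which
Eq.~(\ref{gap}) holds. Fix $U$, a bounded interval $J$, and $\epsilon>0$. There
is a constant $C$ with the following property. For every $N\ge C$ and
$|g|\le1$, and for all $s\in J$ outside a set of measure at most $\epsilon|g|$,
which may depend on $N$ and $g$,
\begin{equation}
\Big|\,r^{Q^2/2\nu}\,|\la i|f\ra|-1\Big|\le C|g|^{1/5}.
\label{T1}
\end{equation}
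For the same $s$, for $\sigma=0,1$, and for all $E\ge0$ and $\tau\ge1$,
\begin{equation}
A_\sigma(E)\le C\,(E+1/r)^{\alpha_\sigma},
\label{T2}
\end{equation}
\begin{equation}
\Big|\,\big[r(1-e^{-2\tau/r})\big]^{\alpha_\sigma}G_\sigma(\tau)
-r^{\alpha_\sigma}|\la i_\sigma|O_\sigma|f\ra|^2\Big|\le C\tau^{-1/4}.
\label{T3}
\end{equation}}

At $g=1$, Eq.~(\ref{T1}) is an upper bound for an arbitrary potential. Once
$C|g|^{1/5}<1$ it fixes the exponent exactly, however large $g^2\ln L$ may be.
Equation~(\ref{T3}) says that at any strength one amplitude governs both the
dependence on size and the dependence on time. We check after the proof that
$Q$ need not vanish as $N\to\infty$.

The proof uses the operators
\begin{equation}
p_n=\sum_j(z_j/r)^n,\qquad b_n=Pp_n^\dagger P=\rho[(\bar z/r)^n],\qquad n\ge1 .
\end{equation}
We also write $b_k$ for $b_n$, where $k=n/r$ is the wave number. Multiplication
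by $p_n$ preserves the zero modes. Hence the $b_k$ commute with each other, and
$[b_k,H_0]=kb_k$. We shall show that these waves account for all the energy of
a low-lying state, and that $b_k|f\ra\approx Q|f\ra$ at small $k$. Together
these facts give a differential equation for $G_\sigma$.

Below, $c$ and $C$ are positive constants that depend only on
$m,\gamma,U,J,\epsilon$, and $O(\cdot)$ refers to the norm. Unbounded operators
are applied only to vectors in the domain of all powers of $D$. This domain is
preserved by $\rho(z)$, $\psi(z)$, $V$, $b_k$ and $b_k^\dagger$. It contains the
eigenvectors of $H$, because all repeated commutators of $V$ with $D$ are
bounded. The spectrum of $H$ is discrete.

{\em Locality of the projected density}. The projector $P$ is not local, but
the gap makes the projected operators almost commute at large distances. The
tools are a Lieb-Robinson bound, obtained for Landau levels in Ref.~\cite{LR},
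and the filtering argument of Ref.~\cite{HK}. We derive the forms that we need.

Let $X$ and $Y$ be polynomials in the fields, with a bounded number of terms of
bounded degree and bounded coefficients. Let $X$ be even, and let $\ell$ be the
distance between the sets of points at which $X$ and $Y$ act. Write
$Y_t=e^{itW}Ye^{-itW}$. Anticommutators of fields at $x$ and $z$ are
$O(e^{-|x-z|^2/4})$. Hence $[h(x),\psi_j(z)]$ is cubic in the fields at $x$,
with coefficients of that size. Let $\beta(z,t)$ be the largest norm of the
commutator of $X$ with $\psi_j(z)_t$ or its adjoint, $j<m$. The equation of
motion and the Leibniz rule give
\[
\beta(z,t)\le\beta(z,0)+C\Big|\int_0^tdt'\!\int e^{-|x-z|^2/4}\beta(x,t')\,d^2x\Big| .
\]
Iterating with an exponential weight in $z$, and using the Leibniz rule again,
we obtain $\|[X,Y_t]\|\le Ce^{C|t|-\ell}$.

For $\theta(\omega)=\int\hat\theta(t)e^{it\omega}dt$ we have
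\begin{equation}
\int\hat\theta(t)\,P[X,Y_t]P\,dt=PX\theta(W)YP-PY\theta(-W)XP .
\end{equation}
First take $\theta=e^{-T^2\omega^2/2}$. The left side is
$O(e^{C^2T^2/2-\ell})$. The right side is
$[PXP,PYP]+O(e^{-\gamma^2T^2/2})$. With $T^2=\ell/C^2$ this gives
\begin{equation}
\|[PXP,PYP]\|\le Ce^{-c\ell}.
\label{loc1}
\end{equation}
Next take $\theta$ smooth, equal to zero for $\omega\le0$ and to $\omega^{-2}$
for $\omega\ge\gamma$. Then $\hat\theta$ decays faster than any power.
Splitting the integral at $|t|=\ell/2C$ gives, for every $p$,
\begin{equation}
\|PX\,W^{-2}(1-P)\,YP\|\le C_p(1+\ell)^{-p}.
\label{loc2}
\end{equation}

Now let $X=\rho(z_0)$ or $X=\psi(z_0)P$, with $|z_0-r|\le C$. Consider the
nested commutator $[\rho(z_1),\dots[\rho(z_j),X]\dots]$, and put
$\ell=\max_i|z_i-z_0|$. The distances of $z_0,\dots,z_j$ from $z_0$ leave a gap
of length at least $\ell/j$, which separates the points into near and far ones.
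The innermost far operator is commuted with an expression made of near
operators only. By Eq.~(\ref{loc1}) the nested commutator is therefore at most
$C_je^{-c\ell/j}$.

If $X$ removes $\sigma$ electrons, then $[\rho[1],X]=-\sigma X$, and we define
\begin{equation}
\delta_kX=[b_k,X]+\sigma X=\int\big[(\bar z/r)^n-1\big]\,[\rho(z),X]\,\frac{d^2z}\pi .
\end{equation}
The first factor in the integrand is bounded by $k|z-r|e^{k|z-r|}$. It follows
that for each $j$ there is a $\kappa_j\in(0,1]$, independent of $N$, such that
\begin{equation}
\|\delta_{k_1}\cdots\delta_{k_j}X\|\le C_j\,k_1\cdots k_j
\quad\text{for } k_i\le\kappa_j,\qquad X=V\text{ or }\psi(a)P .
\label{nest}
\end{equation}
The same factor differs from $k(\bar z-r)$ by at most $k^2|z-r|^2e^{k|z-r|}$.
So $[b_k,V]=k\rho[\partial_zU_a]+O(k^2)$, by Eq.~(\ref{sym}). We have
$\partial_sV=-\rho[(\partial_z+\partial_{\bar z})U_a]$. Since $z=r+O(1)$ on the
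support of $U_a$, we also have
$[H_0,V]=\rho[(\partial_z-\partial_{\bar z})U_a]+O(1/r)$. As $1/r\le k$,
\begin{equation}
[b_k,V]=-\frac k2\,\partial_sV+\frac k2\,[H,V]+O(k^2).
\label{force}
\end{equation}

{\em Density of the low-lying states}. Three properties of the density are
needed. They hold for $N$ and for $N-1$ electrons. Let $P_d$ project on the
zero modes with $D\le d$.

The first is confinement. In the range of $P_d$ no orbital beyond $r^2+d$ is
occupied. The orbital content of $\psi(z)$ is a Poisson distribution with mean
$|z|^2$, and the Chernoff bound gives
\begin{equation}
\|\psi(z)P_d\|\le\exp\Big[-\tfrac12\big(|z|-\sqrt{r^2+d}\,\big)_+^2\Big].
\label{conf}
\end{equation}
For $d\le r$ the right side is at most $Ce^{-c(|z|-r)_+^2}$.

The second is that the density is close to its average $\bar\rho(z)$ over
rotations about the origin:
\begin{equation}
\|P_d\,(\rho(z)-\bar\rho(z))\,P_d\|\le C\sqrt{d/|z|}.
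\label{round}
\end{equation}
To prove it, let $K\ge0$, and let $Y=Y^\dagger$ and $[K,Y]$ be bounded. Taylor's
formula for $\la e^{-itY}Ke^{itY}\ra\ge0$ shows that in any normalized state
\begin{equation}
|\la[K,Y]\ra|^2\le2\la K\ra\,\big\|[Y,[Y,K]]\big\| .
\label{var}
\end{equation}
Take $K=D$ and $Y=\int_0^{2\pi}\vartheta\,\rho(ze^{i\vartheta})\,d\vartheta/2\pi$.
Since $D$ generates rotations, $[D,Y]=i(\rho(z)-\bar\rho(z))$. By
Eq.~(\ref{loc1}), the commutator of $Y$ with $\rho$ at any point of the circle
of radius $|z|$ is $O(1/|z|)$. This gives Eq.~(\ref{round}).

The third is that the droplet is uniformly filled, up to a charge of the order
of its perimeter. Let $\varrho(z)=\la\rho(z)\ra$ in a normalized state with
$D\le r$. Let $w$ be a real function on the disk with $|w|\le1$ and
$|\nabla^jw|\le C(1+r-|z|)^{-j}$ for $j\le4$. Then
\begin{equation}
\Big|\int_{|z|<r}(\varrho-\nu)\,w\,d^2z\Big|\le Cr .
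\label{flat}
\end{equation}
Upper bounds on the density of zero modes were proved by plasma methods in
Ref.~\cite{LRY}. We obtain the accuracy required here from the squeezing rule
\cite{BH}.

In any $p$ of its variables a zero mode contains a Laughlin factor of degree
$mp(p-1)/2$. So in each monomial the $p$ smallest exponents $l_j$ add up to at
least $0+m+\dots+m(p-1)$. For $0<x<1$ the function $x^l$ is convex and
decreasing in $l$, and majorization gives $\sum_jx^{l_j}\le1/(1-x^m)$. The
potential $e^{-|z|^2/t}$ acts on orbital $l$ as $x^{l+1}$, with $x=t/(1+t)$.
The space of zero modes is translation invariant, so at every point
\begin{equation}
e^{t\Delta/4}\varrho\le\frac{1-x}{1-x^m}\le\nu+\frac Ct,\qquad t\ge1 .
\end{equation}

Let $\phi=\zeta^4$ be supported on a set of area $\cal A$, with
$|\nabla^j\zeta|\le Cy^{-j}$ for $0\le j\le4$ and some $y\ge1$. Put
$\phi_1=\phi-t\Delta\phi/4$. Then $\int\phi_1=\int\phi$, and
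\[
\|e^{t\Delta/4}\phi_1-\phi\|_1\le Ct^2\|\Delta^2\phi\|_1\le\frac{C{\cal A}t^2}{y^4},
\qquad
\phi_1\ge\zeta^4-\frac{Ct}{y^2}\zeta^2\ge-\frac{Ct^2}{y^4}.
\]
Since $0\le\varrho\le1$, moving the heat operator onto $\varrho$ gives
\begin{equation}
\int(\varrho-\nu)\phi\,d^2z\le C{\cal A}\,(t^{-1}+t^2y^{-4})\le C{\cal A}\,y^{-4/3},
\label{layer}
\end{equation}
where we chose $t=y^{4/3}$.

Take a smooth partition of unity $\sum_j\zeta_j^4$ on the disk, omitting a
boundary strip of width $O(1)$, with $\zeta_j$ supported at depths $r-|z|$ of
order $2^j$. Apply Eq.~(\ref{layer}) to $\zeta=\zeta_j(2\pm w)^{1/4}$, with
$y=2^j$ and ${\cal A}\le Cr2^j$. The errors $Cr2^{-j/3}$ are summable, so
$\int_{|z|<r}(\varrho-\nu)(2\pm w)\le Cr$. The total particle number and
Eq.~(\ref{conf}) give $\int_{|z|<r}(\varrho-\nu)=O(r)$. Equation~(\ref{flat})
follows.

{\em Energy of the edge waves}. Put $S=\sum_nb_n^\dagger b_n$. In the effective
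theory $S=\nu D$. We show that on the zero modes of degree $d\le r$
\begin{equation}
\|S-\nu d\|\le\nu d\,\varepsilon_d,\qquad\varepsilon_d=C\sqrt{d/r}.
\label{sug}
\end{equation}
The main step is the following form of the Kac-Moody algebra. If $\varphi_n$ are
zero modes of degree $d-n$, $1\le n\le d$, then
\begin{equation}
\Big|\sum_{n,l}\la\varphi_n,[b_n,b_l^\dagger]\varphi_l\ra-\nu M\Big|
\le\nu M\varepsilon_d,\qquad M=\sum_nn\|\varphi_n\|^2 .
\label{KM}
\end{equation}

Since $p_l$ preserves the zero modes,
\begin{equation}
[b_n,b_l^\dagger]=P[p_n^\dagger,p_l]P+Pp_l(1-P)p_n^\dagger P .
\label{split}
\end{equation}
Let $F_n=(z/r)^n$ and $\Phi(z)=\sum_nF_n(z)\varphi_n$. The terms of this sum are
orthogonal. We shall use the elementary bound
\begin{equation}
\int\Big(\frac{|x|+t}r\Big)^{2p}e^{-c(|x|-r)_+^2}d^2x\le\frac{Ce^{Ct}r^2}{p+1},
\qquad 0\le p\le r,\quad t\ge0 .
\label{elem}
\end{equation}
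At $t=0$ the region $|x|>r$ contributes only $O(r)$ to this integral.

For one electron,
$z^l\partial^n=\sum_j(-1)^jj!\binom nj\binom lj\partial^{n-j}z^{l-j}$, and
$\partial^nz^l$ is the Landau level projection of $\bar z^nz^l$. So the first
term of Eq.~(\ref{split}) contributes
\begin{equation}
\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\int\la\Phi^{(j)}(z),\rho(z)\Phi^{(j)}(z)\ra\frac{d^2z}\pi
\end{equation}
to the sum in Eq.~(\ref{KM}). By Eqs.~(\ref{conf}) and (\ref{elem}) the $j$th
integral is at most $CM(d/r)^{2j-2}$, with $C$ independent of $j$. Only $j=1$
needs to be kept. In that term the exterior of the disk contributes $O(Md/r)$.
Inside the disk we replace $\rho$ by $\bar\rho$. By Eq.~(\ref{round}) the error
is at most
\[
C\sum_n\|\varphi_n\|^2\int_{|z|<r}|F_n'|^2\sqrt{d/|z|}\;d^2z\le CM\sqrt{d/r}.
\]
The operator $\bar\rho$ conserves the degree, so only the terms with $n=l$
remain. We evaluate them by Eq.~(\ref{flat}) with $w=(|z|/r)^{2n-2}$, which
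meets the derivative conditions uniformly in $n\le r$. This gives
\[
\int_{|z|<r}|F_n'|^2\la\varphi_n,\rho(z)\varphi_n\ra\frac{d^2z}\pi
=\big[\nu n+O(n^2/r)\big]\,\|\varphi_n\|^2 .
\]
The sum over $n$ is $\nu M+O(Md/r)$.

The second term of Eq.~(\ref{split}) describes virtual excitations across the
gap. It is small for the reason that makes the projected structure factor of
order $k^4$ \cite{GMP}: the charge and the center of mass commute with $W$. Put
\[
R_n(x,z)=F_n(z)-F_n(x)-F_n'(x)(z-x),\qquad Y(x,z)=[h(x),\hat\rho(z)] .
\]
The particle number and $p_1^\dagger$ preserve the zero modes, and $h(x)P=0$.
Therefore
\[
Wp_n^\dagger P=\frac1\pi\iint\overline{R_n(x,z)}\,Y(x,z)P\,d^2x\,d^2z .
\]
With $R=\sum_nR_n\varphi_n$, the contribution of the second term is
\begin{equation}
\frac1{\pi^2}\int\big\la R(x,z),\,Y(x',z')^\dagger W^{-2}(1-P)\,Y(x,z)\,R(x',z')\big\ra ,
\label{grav}
\end{equation}
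integrated over all four points.

We have $\|Y(x,z)\|\le Ce^{-|x-z|^2/4}$. The operator
$Y(x,z)P_d=h(x)\hat\rho(z)P_d$ also obeys the bound (\ref{conf}), up to a
constant. Take the geometric mean of these bounds for both factors $Y$ and of
Eq.~(\ref{loc2}). Between states with $D\le d$, the operator in
Eq.~(\ref{grav}) then has norm at most
\[
\frac{C\,\chi(x,z)\chi(x',z')}{(1+|x-x'|)^3},\qquad
\chi(x,z)=e^{-c|x-z|^2-c(|x|-r)_+^2}.
\]
The function $(1+|x|)^{-3}$ is integrable in the plane. By the Cauchy-Schwarz
inequality, (\ref{grav}) is bounded by
$C\sum_n\|\varphi_n\|^2\iint\chi|R_n|^2$. Here $R_1=0$, and for $n\ge2$
\[
|R_n|\le(n/r)^2\,|z-x|^2\,\big[(|x|+|z-x|)/r\big]^{n-2}.
\]
Equation~(\ref{elem}) gives $\iint\chi|R_n|^2\le Cn^3/r^2$. So (\ref{grav}) is
$O(Md^2/r^2)$, and Eq.~(\ref{KM}) is proved.

We now obtain Eq.~(\ref{sug}) by induction on $d$, in the manner of the
Bochner-Lichnerowicz eigenvalue estimate. The case $d=0$ is trivial. Let
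$\varphi$ be a normalized eigenvector of $S$ of degree $d\ge1$, with eigenvalue
$\lambda$. The power sums generate all symmetric polynomials, so the vectors
$\varphi_n=b_n\varphi$ cannot all vanish. Thus
$\lambda=\sum_n\|\varphi_n\|^2>0$. Since $b_l\varphi_n=b_n\varphi_l$,
\[
\lambda^2=\Big\|\sum_nb_n^\dagger\varphi_n\Big\|^2
=\sum_n\la\varphi_n,S\varphi_n\ra+\sum_{n,l}\la\varphi_n,[b_n,b_l^\dagger]\varphi_l\ra .
\]
By the induction hypothesis the first sum is $\sum_n\nu(d-n)\|\varphi_n\|^2$,
with relative error at most $\varepsilon_d$. By Eq.~(\ref{KM}) the second is
$\sum_n\nu n\|\varphi_n\|^2$, with the same relative error. Hence
$|\lambda^2-\nu d\lambda|\le\nu d\lambda\varepsilon_d$. Dividing by $\lambda$
gives Eq.~(\ref{sug}), with no growth of the constant.

{\em Soft waves in the final state}. We first choose the allowed positions $s$.
The first two derivatives of $V$ in $s$ are $O(|g|)$. So $|e'|\le C|g|$, and
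$e(s)-C|g|s^2$ is concave, being an infimum of concave functions. The measure
$e''$ therefore has total variation $O(|g|)$ within unit distance of $J$, with a
constant independent of $\epsilon$. By the Hardy-Littlewood maximal inequality,
outside a subset of $J$ of measure at most $\epsilon|g|$ the derivative $e'(s)$
exists and
\begin{equation}
e(s+\mu)\ge e(s)+\mu e'(s)-C\mu^2,\qquad|\mu|\le1 .
\label{good}
\end{equation}
This condition of bounded susceptibility is all that we ask of $s$.

Equation~(\ref{good}) and $H(s+\mu)\ge e(s+\mu)$ give the operator inequality
$\hat H+\mu(\partial_sV-2Q)\ge-C\mu^2$. Optimizing in $\mu$, and using the
boundedness of $\partial_sV$ when $\la\hat H\ra>1$, we find
$|\la\partial_sV-2Q\ra|\le C\la\hat H\ra^{1/2}$ in any normalized state.
Equation~(\ref{var}) with $K=\hat H$ and $Y=V$ gives the same bound for
$\la[H,V]\ra$. Put $\Theta_k=kQ+[b_k,V]$. By Eq.~(\ref{force}),
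\[
|\la\Theta_k\ra|\le Ck\big(\la\hat H\ra^{1/2}+k\big)\le C\sqrt k\,\la\hat H+k\ra .
\]
The norm of an operator is at most twice its numerical radius, so
\begin{equation}
\big\|(\hat H+k)^{-1/2}\,\Theta_k\,(\hat H+k)^{-1/2}\big\|\le C\sqrt k .
\label{Theta}
\end{equation}

Since $|Q|\le C$, we can fix an integer $j_0\ge2\alpha_\sigma+1$ independently
of $N$, $g$ and $s$. Let $\kappa=\min_{j\le j_0}\kappa_j$. We call $k$ admissible
if $2E\le k\le\kappa$. For admissible $k_1,\dots,k_j$ with $j\le j_0$, and for
$I\subset\{1,\dots,j\}$, put
\[
X_I=\prod_{i\in I}(b_{k_i}-Q)\,\Pi_E,\qquad K_I=\sum_{i\in I}k_i .
\]
We claim that for nonempty $I$
\begin{equation}
\|(\hat H+K_I)^{1/2}X_I\|\le C\sqrt{K_I}\prod_{i\in I}\sqrt{k_i},
\quad\text{and hence}\quad
\|X_I\|\le C\prod_{i\in I}\sqrt{k_i}.
\label{soft}
\end{equation}

We use a pull-through identity, as in the infrared problem of field theory
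\cite{Frohlich}. Commuting $H$ through the product gives
\begin{equation}
(\hat H+K_I)X_I=X_I\hat H-\sum_{i\in I}\Theta_{k_i}X_{I\setminus i}
-\sum_{I'\subset I,\ |I'|\ge2}\Big(\prod_{i\in I'}\delta_{k_i}V\Big)X_{I\setminus I'},
\end{equation}
where the product of the $\delta_{k_i}$ is a nested commutator acting on $V$.
Multiply on the left by $(\hat H+K_I)^{-1/2}$, and argue by induction on $|I|$.
The first term on the right is at most half the left side in norm, because
$E\le K_I/2$. For the second term we use Eq.~(\ref{Theta}) and
\[
\|(\hat H+k_i)^{1/2}X_{I\setminus i}\|^2\le CK_I\prod_{l\in I\setminus i}k_l .
\]
This follows from the induction hypothesis, or from $E\le k_i$ when $|I|=1$.
For the third term we use Eq.~(\ref{nest}) and
$\prod_{i\in I'}\sqrt{k_i}\le K_I$. Both terms are bounded by the right side of
the first inequality in Eq.~(\ref{soft}), which proves the claim.

The extra electron only shifts the charge. With $q=Q-\sigma$ we have
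\[
(b_k-q)O_\sigma=O_\sigma(b_k-Q)+\delta_kO_\sigma .
\]
Let $\varphi$ be any unit vector in the range of $\Pi_E$. By Eqs.~(\ref{nest})
and (\ref{soft}), for admissible $k_i$ and $0\le j\le j_0$,
\begin{equation}
\eta=\prod_{i=1}^j\frac{b_{k_i}-q}{\sqrt{k_i}}\;O_\sigma\varphi
\qquad\text{satisfies}\qquad\|\eta\|\le C .
\label{eta}
\end{equation}

{\em Overlap and x-ray threshold}. For free bosons the threshold exponent can be
found by equating the total energy to the energy of the emitted quanta
\cite{Minnhagen}. Equations~(\ref{sug}) and (\ref{eta}) allow us to do the same
with controlled errors.

Write $\alpha=\alpha_\sigma=q^2/\nu$. Let $y_j(\tau)$ be the largest value of
$\|e^{-\tau H_0}\eta\|$ among the vectors (\ref{eta}) with $j$ factors and the
given $\varphi$. Fix one such $\eta\ne0$ with $j<j_0$, and put
$u=e^{-\tau H_0}\eta$ and $y=\|u\|$. Let $u_<$ be the part of $u$ with
$H_0\le\tau^{-1/2}$. We take $\tau\ge\tau_1$, where $\tau_1\ge\kappa^{-2}$ is a
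large constant. By Eq.~(\ref{sug}),
\begin{equation}
-y\frac{dy}{d\tau}=\la u,H_0u\ra
=\frac{1+O(\tau^{-1/4})}{\nu r}\sum_{k\le\tau^{-1/2}}\|b_ku_<\|^2+O(e^{-\sqrt\tau}),
\label{balance}
\end{equation}
and the last term is nonnegative. For admissible $k\le\tau^{-1/2}$, the vector
$b_ku_<$ differs from $e^{-\tau k}e^{-\tau H_0}b_k\eta$ by at most
$e^{-\sqrt\tau}\|b_k\eta\|$. Writing $b_k=q+(b_k-q)$, we obtain
\begin{equation}
\Big|\,\|b_ku_<\|-|q|e^{-\tau k}y\,\Big|
\le\sqrt k\,e^{-\tau k}y_{j+1}+Ce^{-\sqrt\tau}.
\label{amp}
\end{equation}

Put $T=(E+1/r)^{-1}$. Comparison with integrals gives
\[
\frac1r\sum_{2E\le k\le\tau^{-1/2}}e^{-2\tau k}\ge\frac{1-e^{-2\sqrt\tau}}{2\tau}-\frac2T,
\qquad
\frac1r\sum_k\sqrt k\,e^{-2\tau k}\le C\tau^{-3/2}.
\]
In Eq.~(\ref{balance}) we drop the terms with $k<2E$. To the others we apply
$x^2\ge x_0^2-2x_0|x-x_0|$ with $x_0=|q|e^{-\tau k}y$. Dividing by $y$, we find
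\begin{equation}
\frac{dy}{d\tau}\le\Big[-\frac\alpha{2\tau}+C\tau^{-5/4}+\frac CT\Big]y
+C\tau^{-3/2}y_{j+1}+Ce^{-\sqrt\tau}.
\label{ode}
\end{equation}

On $\tau_1\le\tau\le T$ the two corrections in the bracket have bounded
integrals. Suppose that $y_{j+1}\le C\tau^{-p}$ on this interval. Integrating
Eq.~(\ref{ode}) gives
\[
\tau^{\alpha/2}y_j\le C+C\int_{\tau_1}^\tau t^{\alpha/2-p-3/2}dt
\le C\max\big(1,\tau^{\alpha/2-p-1/4}\big).
\]
Thus each step from $j+1$ to $j$ gains a power $1/4$, until the exponent
$\alpha/2$ is reached. We start from $y_{j_0}\le C$. Since $j_0-1\ge2\alpha$,
\begin{equation}
y_0(\tau),\ y_1(\tau)\le C\tau^{-\alpha/2},\qquad\tau_1\le\tau\le T .
\label{y01}
\end{equation}
As $H_0|i_\sigma\ra=0$, we have $|\la i_\sigma|O_\sigma\varphi\ra|\le y_0(T)$.
The supremum of the left side over $\varphi$ is $A_\sigma(E)^{1/2}$. This proves
Eq.~(\ref{T2}), the case $T<\tau_1$ being trivial.

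Next take $E=0$ and $\varphi=|f\ra$, so that $T=r$ and $G_\sigma=y_0^2$. Every
$k\le\kappa$ is now admissible, and no terms need be dropped from
Eq.~(\ref{balance}). Define
\[
\Lambda(\tau)=r(1-e^{-2\tau/r}),\qquad\text{so that}\qquad
\frac{\Lambda'}\Lambda=\frac2r\sum_ke^{-2\tau k}\le\frac1\tau .
\]
The function $\Lambda$ is of order $\min(\tau,r)$, and the $y_j$ are
nonincreasing. So Eq.~(\ref{y01}) gives $y_0,y_1\le C\Lambda^{-\alpha/2}$ for
all $\tau\ge\tau_1$. Inserting this in the error terms of Eqs.~(\ref{balance})
and (\ref{amp}), we get
\begin{equation}
G_\sigma'=-\alpha\frac{\Lambda'}\Lambda G_\sigma+O(\Lambda^{-\alpha}\tau^{-5/4}),
\qquad\text{that is,}\qquad
\big|(\Lambda^\alpha G_\sigma)'\big|\le C\tau^{-5/4}.
\end{equation}
As $\tau\to\infty$, $\Lambda\to r$ and
$G_\sigma\to|\la i_\sigma|O_\sigma|f\ra|^2$. Integration from $\tau$ to infinity
proves Eq.~(\ref{T3}). The range $1\le\tau\le\tau_1$ is covered by increasing
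$C$.

Finally let $\sigma=0$. The variational principle gives
$\la f|H_0|f\ra\le2\|V\|\le C|g|$, so that $1-C|g|\tau\le G_0(\tau)\le1$. Also
$\alpha\le Cg^2$ and $c\le\Lambda\le2\tau$ for $\tau\ge1$. Equation~(\ref{T3})
becomes
\[
r^{Q^2/\nu}|\la i|f\ra|^2=1+O\big(|g|\tau+g^2\ln2\tau+\tau^{-1/4}\big),
\qquad1\le\tau\le1/|g| .
\]
The choice $\tau=|g|^{-4/5}$ gives Eq.~(\ref{T1}), which is trivial for $g=0$.
This completes the proof of the theorem.

{\em The phase shift}. It remains to check that the catastrophe does occur,
that is, that $Q$ can stay away from zero as $N\to\infty$. Let the potential be
attractive on average, $g\int U<0$. Let $s_1$ be a large constant, and let
$r\gg s_1$.

Place the impurity outside the droplet, at $s=s_1$. The weight of $|f\ra$ at
$D>s_1r$ is $O(1/s_1)$. On the remaining part, $V$ is $O(|g|e^{-cs_1^2})$ by
Eq.~(\ref{conf}). Hence $e(s_1)\ge\la f|V|f\ra\ge-C|g|/s_1$.

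Inside the droplet we use $e(s)\le\la i|V|i\ra$, and average over
$s\in[-2s_1,-s_1]$ with a smooth weight. The density in $|i\ra$ is rotation
invariant, so we may also average the potential over angles. The result has
size $O(|g|/rs_1)$ and varies on the scale $s_1$, so Eq.~(\ref{flat}) applies
after rescaling. It shows that $e(s_0)\le(\nu g/\pi)\int U+C|g|/s_1$ for some
$s_0\in[-2s_1,-s_1]$. Restoring $v$ in the leading term, we obtain
\begin{equation}
\int_{s_0}^{s_1}Q\,ds=\frac{e(s_1)-e(s_0)}{2v}
\ge-\frac{\nu}{2\pi v}\int gU\,d^2z-\frac{C|g|}{s_1}.
\label{sumrule}
\end{equation}
The constants here do not depend on $J$ or $\epsilon$. Since $|Q|\le C|g|$, for
large fixed $s_1$ we have $Q\ge c|g|$ on a subset of $J=[-2s_1,s_1]$ of measure
at least $c$, uniformly in $N$. For small $\epsilon$ the theorem applies to most
of this subset.

The leading term in Eq.~(\ref{sumrule}) is the value predicted by
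$\delta/\pi=-\nu V_0/2\pi v$, when $V_0$ is the integral of the potential along
the edge and the result is integrated over $s$. Equation~(\ref{Q}) is the
counterpart of that formula at each position and at any strength.

{\em Tunneling from a metal}. Let a metal with a constant density of states
touch the clean droplet at the point $a$. At zero temperature and to lowest
order in the tunneling amplitude, the current into the droplet is proportional
to $A_1(V_b)$ at $g=0$, where $V_b$ is the bias measured from the threshold.
Here $Q=0$, and Eq.~(\ref{good}) holds for every $s$. Equation~(\ref{T2})
therefore bounds the current by a constant times $(V_b+v/L)^{1/\nu}$. For
$\nu=1/3$ this is the cubic law of Refs.~\cite{Wen,BM}, as an upper bound.

{\em In conclusion}, the orthogonality exponent $Q^2/2\nu$ and the x-ray
exponent $(1-Q)^2/\nu$ have been derived for interacting electrons at $\nu=1/3$
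and a potential of microscopic range. Bosonization, screening in the Laughlin
plasma, and an expansion in the potential were not assumed. The phase shift of
the effective theory is replaced by $\pi Q$, which Eq.~(\ref{Q}) relates to the
force on the impurity.

The results have definite limits. For the overlap the exponent is proved to be
exact at weak strength. At larger strength we have the upper bound and
Eq.~(\ref{T3}), but we have not excluded that the amplitude in that equation
vanishes. For the absorption we have proved only the upper bound. A small set
of impurity positions is left out, the interaction is taken in the hard-core
limit, and for $\nu\le1/5$ the gap (\ref{gap}) is an assumption.

\begin{thebibliography}{99}
\bibitem{Laughlin} R. B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).
\bibitem{Wen} X.-G. Wen, Phys. Rev. B {\bf 41}, 12838 (1990); Adv. Phys.
{\bf 44}, 405 (1995).
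\bibitem{BM} A. V. Balatsky and S. I. Matveenko, {\em Dynamical properties of
quantum Hall edge states}, arXiv:cond-mat/9506055.
\bibitem{Hopfield} J. J. Hopfield, Comments Solid State Phys. {\bf 2}, 40
(1969).
\bibitem{YY} K. Yamada and K. Yosida, Prog. Theor. Phys. {\bf 68}, 1504 (1982);
A. Weichselbaum, W. M\"under, and J. von Delft, arXiv:1104.3058.
\bibitem{Anderson} P. W. Anderson, Phys. Rev. Lett. {\bf 18}, 1049 (1967).
\bibitem{GKM} M. Gebert, H. K\"uttler, and P. M\"uller, Commun. Math. Phys.
{\bf 329}, 979 (2014); M. Gebert, H. K\"uttler, P. M\"uller, and P. Otte,
J. Spectr. Theory {\bf 6}, 643 (2016).
\bibitem{Orso} G. Orso, arXiv:2604.12475.
\bibitem{DRR} J. Dubail, N. Read, and E. H. Rezayi, Phys. Rev. B {\bf 86},
245310 (2012); R. Fern, R. Bondesan, and S. H. Simon, arXiv:1801.04935 and
arXiv:1805.04108.
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 51}, 605 (1983);
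S. A. Trugman and S. Kivelson, Phys. Rev. B {\bf 31}, 5280 (1985).
\bibitem{gap} OpenAI, {\em A Fock-space inequality and the Laughlin spectral
gap}, preprint dated September 24, 2026, github.com/openai/math. We use the
planar consequence of its main theorem, which is derived there.
\bibitem{LR} S. Bachmann and G. De Nittis, arXiv:2406.15670, extending
E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. {\bf 265}, 781
(2006); B. Nachtergaele and R. Sims, {\em ibid.} {\bf 265}, 119 (2006).
\bibitem{LRY} E. H. Lieb, N. Rougerie, and J. Yngvason, Commun. Math. Phys.
{\bf 365}, 431 (2019); E. Thoma, arXiv:2210.05902.
\bibitem{BH} See, for example, B. A. Bernevig and F. D. M. Haldane, Phys. Rev.
Lett. {\bf 100}, 246802 (2008).
\bibitem{GMP} S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B
{\bf 33}, 2481 (1986).
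\bibitem{Frohlich} J. Fr\"ohlich, Ann. Inst. H. Poincar\'e A {\bf 19}, 1 (1973).
\bibitem{Minnhagen} P. Minnhagen, Phys. Lett. A {\bf 56}, 327 (1976). The boson
picture of the threshold is due to K. D. Schotte and U. Schotte, Phys. Rev.
{\bf 182}, 479 (1969).
\end{thebibliography}

\end{document}
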